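\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\G}{{\bf G}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\zz}{{\bf z}}
\newcommand{\f}{{\bf f}}
\newcommand{\g}{{\bf g}}
\newcommand{\e}{{\bf e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

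\begin{document}

\title[Well-posedness of coupled Kolmogorov systems]{On coupled systems of
Kolmogorov equations: necessary and sufficient conditions for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parabolic systems in $\Rd$ with a scalar principal part, coupled up to
the first order, whose coefficients may grow at any rate. Call two systems
equivalent if they give the same values to the quantities in the Kresin--Maz'ya
criterion. We show that all the systems in an equivalence class are well posed
in $C_b(\Rd;\Rm)$, $m\ge2$, if and only if a scalar Bellman operator has two
kinds of supersolutions, and we find the optimal bound for the solutions.
The criterion strictly contains both sets of hypotheses of Addona, Angiuli,
Lorenzi and Tessitore. The evolution operator is constructed without Lyapunov
functions. We also prove that every system becomes well posed when a suitable
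skew-symmetric potential is added, so that no criterion in terms of the same
quantities can be necessary for a single system.
\end{abstract}

\maketitle

\section{Introduction}

For a single Kolmogorov equation with potential bounded from above, bounded
solutions of the Cauchy problem always exist, and their uniqueness is governed
by Lyapunov functions, as in Khas'minskii's test \cite{Kh}. Our aim is an
equally complete description for the operators
\begin{equation}\label{op}
\A\uu=\sum_{j,k=1}^dQ_{jk}D^2_{jk}\uu+\sum_{j=1}^dB_jD_j\uu+C\uu ,
\end{equation}
where $\uu$ takes values in $\Rm$, the $Q_{jk}$ are real functions and $B_j$, $C$
are $m\times m$ matrices. The coefficients are defined in $I\times\Rd$, where
$I$ is an open right halfline or $\R$. Given $s<T$ in $I$ and
$\f\in C_b(\Rd;\Rm)$, we consider the problem
\begin{equation}\label{cp}
D_t\uu=\A\uu\ \text{ in }(s,T]\times\Rd,\qquad \uu(s,\cdot)=\f .
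\end{equation}
A \emph{solution} is a bounded continuous function on the strip
$\cS=[s,T]\times\Rd$, of class $C^{1,2}$ for $t>s$, which satisfies \eqref{cp}.
We call $\A$ \emph{well posed} in $\cS$ if there is exactly one solution for
each $\f$.

For bounded coefficients, Kresin and Maz'ya \cite{KM94,KM12} studied the maximum
modulus principle by means of the quantities
\begin{equation}\label{bc}
b_{\eta,j}=\ip{B_j\eta}{\eta},\qquad
c_\eta=\ip{C\eta}{\eta}+\frac14\sum_{j,k=1}^d(Q^{-1})_{jk}
\big[\ip{B_j^*\eta}{B_k^*\eta}-b_{\eta,j}b_{\eta,k}\big],
\end{equation}
where $\eta$ is a unit vector of $\Rm$; their condition is $c_\eta\le0$.
Unbounded coefficients were treated by Delmonte and Lorenzi \cite{DL} when the
$B_j$ are scalar, and by Addona, Angiuli, Lorenzi and Tessitore \cite{AALT} for
\eqref{op}. The latter paper is the closest to ours. It proves well-posedness
under either of two sets of hypotheses, neither of which implies the other. Each
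requires uniform ellipticity and a Lyapunov function, and each forces $c_\eta$
to be bounded from above. Variants of the same assumptions are used in
\cite{ALP,AAL}. A different line of work \cite{AL,ALPo} allows the diffusion to
change from equation to equation, but it needs coupling of order zero and
conditions on the individual entries of $C$; it is not comparable with what
follows.

We attach to $\A$ the scalar operators
\begin{equation}\label{H}
\cL_\eta w=\Tr(QD^2w)+\ip{b_\eta}{\nabla w}+c_\eta w,\qquad
\cH w=\max_{|\eta|=1}\cL_\eta w ,
\end{equation}
and we call two systems \emph{equivalent} if they have the same $Q$, $b_\eta$ and
$c_\eta$. Two conditions on the supersolutions of $D_t-\cH$ are introduced in
Hypotheses \ref{hyp}. Condition (E) asks for a bounded positive supersolution
which starts above $1$. Condition (U) is a weak form of the existence of a
Lyapunov function. Our main result (Theorems \ref{thm-E} and \ref{thm-main})
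says that, for $m\ge2$ and with no assumption besides local regularity and
pointwise ellipticity,
\begin{align*}
\text{\eqref{cp} is solvable for all $\f$ and all systems equivalent to $\A$}
&\iff\text{(E)},\\
\text{all systems equivalent to $\A$ are well posed}&\iff\text{(E) and (U)}.
\end{align*}
The least function admissible in (E) is the optimal pointwise bound for the
solutions. Both sets of hypotheses of \cite{AALT} are special cases, and
$c_\eta$ may now be unbounded from above. If $c_\eta$ is bounded from above, then
(E) is automatic and (U) amounts to the existence of one Lyapunov function for
$\cH$.

In Section \ref{sec-G} we show that (E) alone yields an evolution operator with an
integrable kernel and the strong Feller property. In particular, a given system
has an evolution operator with $\|\G(t,s)\|\le e^{\omega(t-s)}$ if and only if
$c_\eta\le\omega$.

It is natural to ask whether (E) and (U) are necessary for the well-posedness of
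a single system. Section \ref{sec-damp} gives a negative answer in a strong form:
for $m\ge2$, \emph{every} operator \eqref{op} becomes well posed after the
addition of a smooth skew-symmetric potential. Hence no nontrivial condition on
$Q$, $B_j$ and $C+C^*$ is necessary, and a criterion based on these data has to
be stated for a class of systems. The same construction is used in Section
\ref{sec-nec} to prove that (E) is necessary. Section \ref{sec-ex} contains
examples. We do not deal with the gradient estimates or the games of \cite{AALT}.

Several tools come from elsewhere. Our comparison principle combines Kato's
inequality \cite{Kato} with the algebra of \cite{KM94}. The construction of a
Lyapunov function as a series of small supersolutions is familiar from the
converse Khas'minskii theorems for scalar equations \cite{MV,MP}. Matrix-valued
Feynman--Kac formulas go back at least to \cite{St}; see also \cite{BD}. The idea
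that a fast norm-preserving motion enhances dissipation is that of \cite{CKRZ},
although our mechanism and proof are different.

\subsection*{Notation}
Vectors of $\Rm$ carry the Euclidean norm, and $\eta$ is always a unit vector.
We write $P_\eta$ for the orthogonal projection onto $\eta^\perp$. For
$\xi\perp\eta$, $\xi\wedge\eta$ is the skew-symmetric matrix
$z\mapsto\ip z\eta\xi-\ip z\xi\eta$, which maps $\eta$ to $\xi$. Open balls
centered at $0$ are denoted by $B(R)$. For $n\ge2$ we fix
$\zeta_n\in C_c^\infty(B(n))$ with $0\le\zeta_n\le1$ and $\zeta_n=1$ in $B(n-1)$.
We also fix $p>d+2$. The standard local results (A1)--(A5) are stated in the
Appendix.

\section{Existence and uniqueness of bounded classical solutions}

The following assumptions are in force throughout the paper.

\begin{hyp}
The entries of $Q$, $B_j$ and $C$ belong to
$C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$ for some $\alpha\in(0,1)$, and $Q$ is
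symmetric and positive definite at each point.
\end{hyp}

With $\theta_j(\eta)=\frac12\sum_k(Q^{-1})_{jk}P_\eta B_k^*\eta$, the second
formula in \eqref{bc} becomes
\begin{equation}\label{ctheta}
c_\eta=\ip{C\eta}{\eta}+\sum_{j,k}Q_{jk}\ip{\theta_j(\eta)}{\theta_k(\eta)} .
\end{equation}
The operator $\cH$ is subadditive and positively homogeneous. It is semilinear,
since the maximum involves only the terms of lower order.

\begin{defi}
An operator $\A'$ of the form \eqref{op}, satisfying the standing assumptions, is
\emph{equivalent} to $\A$ (written $\A'\sim\A$) if $Q'=Q$, $b'_\eta=b_\eta$ and
$c'_\eta=c_\eta$ for every $\eta$.
\end{defi}

Let $A_0,\dots,A_d$ be skew-symmetric matrices with entries in
$C^{\alpha/2,\alpha}_{\rm loc}$. If they are given only on $\cS$, we extend them
constantly in $t$. Put
\begin{equation}\label{gauge}
B_j'=B_j+2\sum_kQ_{jk}A_k,\qquad
C'=C+\sum_jB_jA_j+\sum_{j,k}Q_{jk}A_jA_k+A_0 .
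\end{equation}
Then $b_\eta'=b_\eta$, $\theta_j'(\eta)=\theta_j(\eta)-A_j\eta$ and
\[
\ip{C'\eta}\eta=\ip{C\eta}\eta+\sum_{j,k}Q_{jk}
\big[2\ip{\theta_j(\eta)}{A_k\eta}-\ip{A_j\eta}{A_k\eta}\big].
\]
By \eqref{ctheta}, $\A'\sim\A$. In particular, $\A+A_0\sim\A$.

From now on we fix the strip $\cS$. A \emph{supersolution} is a function
$\psi\in C(\cS)$ which, for $t>s$, is of class $C^{1,2}$ and satisfies
$D_t\psi\ge\cH\psi$. Subsolutions are defined by the opposite inequality.

\begin{hyp}\label{hyp}
We shall consider the following conditions.
\begin{enumerate}
\item[\rm(E)] There is a bounded positive supersolution $\psi$ with
$\psi(s,\cdot)\ge1$.
\item[\rm(U)] There are nonnegative $\varphi_n\in C(\cS)$, tending to $0$
pointwise, such that each set $\{\varphi_n<1\}$ is bounded and, in
$\{\varphi_n<1,\ t>s\}$, $\varphi_n$ is of class $C^{1,2}$ and
$D_t\varphi_n\ge\cH\varphi_n$.
\item[\rm(L)] There is a nonnegative supersolution $\varphi$ which tends to
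$+\infty$ as $|x|\to\infty$, uniformly in $t$.
\end{enumerate}
\end{hyp}

Clearly (L) implies (U), with $\varphi_n=\varphi/n$. If $c_\eta\le\omega$ in
$\cS$, then (E) holds with $\psi=e^{\omega(t-s)}$.

\begin{rmk}\label{rmk-old}
Each of the two sets of hypotheses of \cite{AALT} implies (E) and (L).

(i) The first set provides a function $h$, bounded from above, with
$c_\eta\le h$, and a positive $\phi(x)$, blowing up at infinity, such that
$\Tr(QD^2\phi)+\ip{b_\eta}{\nabla\phi}+2h\phi\le\mu\phi$ for all $\eta$.
(There $h=\varepsilon\kappa$, and an additive constant has been absorbed in
$\mu$.) Thus (E) holds. Since $\cH\sqrt\phi\le\frac\mu2\sqrt\phi$, (L) holds with
$\varphi=e^{\mu(t-s)/2}\sqrt\phi$.

(ii) In the second set $B_j=b_jI_m+\tilde B_j$ and
$\Tr(QD^2\phi)+\ip b{\nabla\phi}\le\mu\phi$. With $\tilde b_\eta=b_\eta-b$, the
growth conditions on $\tilde B_j$ and $C$ give a constant $H$ such that
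\[
c_\eta+\tfrac14\ip{Q^{-1}\tilde b_\eta}{\tilde b_\eta}
=\ip{C\eta}\eta+\tfrac14\sum_{j,k}(Q^{-1})_{jk}
\ip{\tilde B_j^*\eta}{\tilde B_k^*\eta}\le H .
\]
So (E) holds. Moreover, with $\xi=\nabla\phi/(2\phi)$,
\[
\phi^{-1/2}\cL_\eta\sqrt\phi\le\tfrac\mu2-\ip{Q\xi}\xi+\ip{\tilde b_\eta}\xi+c_\eta
\le\tfrac\mu2+H,
\]
and (L) follows as before.
\end{rmk}

\subsection{Comparison with the Bellman operator}
When $\e$ is a field of unit vectors, $\cL_\e$ denotes the linear operator
obtained by taking $\eta=\e(t,x)$ in \eqref{H}.

\begin{lemm}
If $w$ and the unit vector field $\e$ are of class $C^{1,2}$, then
\begin{equation}\label{id}
\ip{(D_t-\A)(w\e)}\e=(D_t-\cL_\e)w
+w\sum_{j,k}Q_{jk}\ip{D_j\e-\theta_j(\e)}{D_k\e-\theta_k(\e)} .
\end{equation}
\end{lemm}

\begin{proof}
The first derivatives of $\e$ are orthogonal to $\e$, and
$\ip{D^2_{jk}\e}\e=-\ip{D_j\e}{D_k\e}$. Further,
$\sum_j\ip{B_jD_j\e}\e=2\sum_{j,k}Q_{jk}\ip{D_j\e}{\theta_k(\e)}$. It remains to
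expand the left-hand side and to use \eqref{ctheta}.
\end{proof}

\begin{prop}\label{comp}
Let $\cO$ be a bounded open set, $s\le r<r'\le T$ and $\A'\sim\A$. Let $\uu$ and
$\varphi\ge0$ be continuous in $[r,r']\times\overline\cO$, with $|\uu|\le\varphi$
on the parabolic boundary. Suppose that, in the subset of $(r,r']\times\cO$ where
$|\uu|>\varphi$, both functions are of class $C^{1,2}$ and
\[
D_t\varphi-\cH\varphi\ge|D_t\uu-\A'\uu| .
\]
Then $|\uu|\le\varphi$. The same holds with a nonnegative subsolution in place of
$|\uu|$ and $0$ on the right-hand side.
\end{prop}

\begin{proof}
Where $\uu\ne0$, formula \eqref{id} for $\A'$, with $w=|\uu|$ and $\e=\uu/|\uu|$,
gives $(D_t-\cH)|\uu|\le|D_t\uu-\A'\uu|$. By subadditivity, $z=|\uu|-\varphi$
satisfies $D_tz\le\cH z$ where it is positive. Let $\lambda$ exceed the supremum
of $c_\eta$ on the cylinder. At a positive maximum of $e^{-\lambda t}z$ we would
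have $\cH z<\lambda z\le D_tz$, which is impossible.
\end{proof}

\begin{coro}\label{short}
Let $K$ be a compact subset of the bounded open set $\cO$. There is a constant
$\kappa$, the same for all $\A'\sim\A$, with the following property. Let $\uu$ be
continuous in $[r,r']\times\overline\cO$ and of class $C^{1,2}$ in
$(r,r']\times\cO$, with $|\uu|\le N$ and $|D_t\uu-\A'\uu|\le M$. Then
\[
|\uu(t,x)|\le\sup_\cO|\uu(r,\cdot)|+(\kappa N+M)(t-r),\qquad (t,x)\in[r,r']\times K .
\]
\end{coro}

\begin{proof}
Take a smooth $\vartheta$ with $0\le\vartheta\le1$, equal to $0$ on $K$ and to $1$
on $\partial\cO$. Let $\varphi$ be the right-hand side plus $N\vartheta$. Where
$\varphi<N$ we have $\cH\varphi\le\kappa N$, if $\kappa$ bounds
$|\Tr(QD^2\vartheta)|+|b_\eta||\nabla\vartheta|+|c_\eta|$. Proposition \ref{comp}
applies.
\end{proof}

The \emph{Dirichlet approximations} of \eqref{cp} are the solutions $\uu_n$ of
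\begin{equation}\label{dir}
D_t\uu_n=\A\uu_n\text{ in }(s,T]\times B(n),\quad
\uu_n=0\text{ on }[s,T]\times\partial B(n),\quad\uu_n(s,\cdot)=\zeta_n\f,
\end{equation}
extended by zero outside $B(n)$.

\begin{lemm}\label{limit}
If $(\uu_n)$ is uniformly bounded, then a subsequence converges locally uniformly
in $\cS$ to a solution of \eqref{cp}. This remains true when a source term in
$C^{\alpha/2,\alpha}_{\rm loc}(\cS;\Rm)$ is added to both equations.
\end{lemm}

\begin{proof}
By (A3), a subsequence converges in $C^{1,2}_{\rm loc}$ for $t>s$. Apply Corollary
\ref{short} to $\uu_n-\f(x_0)$ in small balls centered at $x_0$. It shows that the
sequence is equicontinuous at each point $(s,x_0)$.
\end{proof}

\subsection{Sufficiency of (E) and (U)}

\begin{thm}\label{thm-suff}
Let $m\ge1$ and $\A'\sim\A$.
\begin{enumerate}[\rm(i)]
\item If {\rm(E)} holds, then there is a least function $\psi_*$ admissible in
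{\rm(E)}. For every $\f$, problem \eqref{cp} for $\A'$ has a solution with
$|\uu|\le\psi_*\|\f\|_\infty$.
\item If {\rm(U)} holds, then problem \eqref{cp} for $\A'$ has at most one
solution. Moreover, every bounded nonnegative subsolution which vanishes at $t=s$
is identically zero.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By (A2), there is $w_n$ with $D_tw_n=\cH w_n$ in $(s,T]\times B(n)$ and
$w_n=\zeta_n$ on the parabolic boundary. Comparison gives
$0\le w_n\le w_{n+1}\le\psi$ for each admissible $\psi$. By (A3), the limit
$\psi_*$ solves $D_t\psi_*=\cH\psi_*$ with $\psi_*(s,\cdot)=1$. It is positive by
the strong maximum principle for $\cL_\eta$. Proposition \ref{comp} gives
$|\uu_n|\le\psi_*\|\f\|_\infty$, and Lemma \ref{limit} concludes.

(ii) Let $\uu$ be a solution with $\f=0$ and, after scaling, $|\uu|\le1$. Then
$\varphi_n<1$ wherever $|\uu|>\varphi_n$. Proposition \ref{comp}, in a large ball,
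gives $|\uu|\le\varphi_n$, so that $\uu=0$. Subsolutions are treated in the same
way.
\end{proof}

The next result describes the failure of (U) and relates (U) to (L).

\begin{prop}\label{prop-U}
\begin{enumerate}[\rm(i)]
\item If {\rm(U)} fails, then there are
$\beta\in C^{\alpha/2,\alpha}_{\rm loc}(\cS)$ and
$w\in C^{1+\alpha/2,2+\alpha}_{\rm loc}(\cS)$ such that
\begin{equation}\label{abs}
D_tw=\cH w-\beta^2w,\qquad w(s,\cdot)=0,\qquad0\le w\le2,\qquad w\not\equiv0 .
\end{equation}
\item If $c_\eta\le\omega$ in $\cS$ for all $\eta$, then {\rm(U)} and {\rm(L)} are
equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\rho_n=1-\zeta_n$.

(i) Choose a smooth $k(x)\ge0$ with $k^2\ge c_\eta$ in $\cS$ for all $\eta$, and
let $\beta(x,r)=k(x)\min\{(r-1)^+,1\}$. By (A2), there is $\varphi_n$ with
\[
D_t\varphi_n=\cH\varphi_n-\beta(x,\varphi_n)^2\varphi_n\quad\text{in }(s,T]\times B(n)
\]
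and $\varphi_n=2\rho_n$ on the parabolic boundary. Comparison with the constants
$0$ and $2$ gives $0\le\varphi_n\le2$. Extend $\varphi_n$ by $2$. By (A3), a
subsequence converges to a solution $w$ of the same equation in $\cS$, with
$w(s,\cdot)=0$. As $\beta(x,r)=0$ for $r\le1$, this subsequence would satisfy (U)
if $w$ were zero. Hence \eqref{abs} holds with $\beta=\beta(x,w)$.

(ii) Assume (U) and let $\cH_\omega=\cH-\omega$. Choose a smooth $k_n(x)\ge0$,
vanishing in $B(n-2)$, with $k_n\ge-\cH_\omega\rho_n$ in $\cS$. For the equation
\[
D_tv=\cH_\omega v+k_n(2-v),
\]
$\rho_n$ is a subsolution and $2$ is a supersolution. Solving in large balls with
data $\rho_n$ and passing to the limit, we get a solution $v_n$ in $\cS$ with
$v_n(s,\cdot)=\rho_n$ and $\rho_n\le v_n\le2$. In particular,
$D_tv_n\ge\cH_\omega v_n$.

By (A3), $(v_n)$ is relatively compact in $C^{1,2}_{\rm loc}(\cS)$. If $v$ is a
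limit point, then $e^{\omega(t-s)}v$ is a bounded nonnegative solution of
$D_tw=\cH w$ which vanishes at $t=s$. Theorem \ref{thm-suff}(ii) gives $v=0$. So a
series $\sum_jv_{n_j}$ converges in $C^{1,2}_{\rm loc}(\cS)$. By subadditivity,
$\varphi=e^{\omega(t-s)}\sum_jv_{n_j}$ is a supersolution. It tends to infinity
because $\sum_j\rho_{n_j}$ does.
\end{proof}

\section{The evolution operator without Lyapunov functions}\label{sec-G}

Under (E) alone, solutions need not be unique, and the $\uu_n$ are not monotone.
Nevertheless they single out one solution.

\begin{thm}\label{thm-G}
Assume {\rm(E)} in $\cS$. For every $\f\in C_b(\Rd;\Rm)$, the whole sequence
$(\uu_n)$ converges locally uniformly to a solution $\G(\cdot,s)\f$ of \eqref{cp}.
For $t>s$ there are matrices $\Pi(t,s,x,\cdot)$ with entries in $L^1(\Rd)$ such
that
\[
(\G(t,s)\f)(x)=\int_{\Rd}\Pi(t,s,x,y)\f(y)\,dy,\qquad
\int_{\Rd}|\Pi(t,s,x,y)^*\eta|\,dy\le\psi_*(t,x).
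\]
This formula maps bounded Borel functions to continuous functions. If {\rm(E)}
holds in every strip, then $\G(t,r)\G(r,s)=\G(t,s)$ for $s\le r\le t$.
\end{thm}

\begin{proof}
Fix $(t,x)$ with $t>s$, and a unit vector $\eta$. Put $\sigma=\sqrt{2Q}$ and
$\Lambda_k=\sum_j(\sigma^{-1})_{jk}B_j^*$. Let $(X,W)$ be a weak solution of
$dX_\ell=\sigma\,dW_\ell$, $X_0=x$, up to the explosion time $\tau=\lim\tau_n$,
where $\tau_n$ is the exit time from $B(n)$; see \cite[Thm.~IV.2.3]{IW}. Here and
below, functions are evaluated at $(t-\ell,X_\ell)$, $0\le\ell\le t-s$. Let $Y$
solve the linear equation
\[
dY_\ell=C^*Y_\ell\,d\ell+\sum_k\Lambda_kY_\ell\,dW^k_\ell,\qquad Y_0=\eta .
\]
Before $\tau_n$ the coefficients are bounded. Hence $Y$ does not vanish, and its
supremum up to $\tau_n$ is square integrable.

By It\^o's formula, the drift of $\ip{\uu_n}{Y_\ell}$ is
$\ip{\A\uu_n-D_t\uu_n}{Y_\ell}=0$ for $\ell<\tau_n$. Therefore, for $s\le r<t$ and
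$n>|x|$,
\begin{equation}\label{fk}
\ip{\uu_n(t,x)}\eta=\E\big[\ip{\uu_n(r,X_{t-r})}{Y_{t-r}};\ t-r<\tau_n\big].
\end{equation}
With $\eta_\ell=Y_\ell/|Y_\ell|$, It\^o's formula and \eqref{bc} also give
\[
d|Y_\ell|=|Y_\ell|\Big(c_{\eta_\ell}\,d\ell
+\sum_{j,k}(\sigma^{-1})_{jk}b_{\eta_\ell,j}\,dW^k_\ell\Big).
\]
So the drift of $\psi_*|Y_\ell|$ is
$|Y_\ell|(\cL_{\eta_\ell}\psi_*-D_t\psi_*)\le0$. By Fatou's lemma and monotone
convergence,
\begin{equation}\label{int}
\E\big[|Y_{t-s}|;\ t-s<\tau\big]\le\psi_*(t,x).
\end{equation}
We can now let $n\to\infty$ in \eqref{fk} with $r=s$, by dominated convergence:
\begin{equation}\label{fk2}
\lim_{n\to\infty}\ip{\uu_n(t,x)}\eta
=\E\big[\ip{\f(X_{t-s})}{Y_{t-s}};\ t-s<\tau\big].
\end{equation}
Together with Lemma \ref{limit}, this proves the first assertion.

By It\^o's formula, the law of $X_{t-s}$ on $\{t-s<\tau_n\}$ is dominated by the
fundamental solution of a scalar operator with bounded coefficients which equals
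$\Tr(QD^2)$ in $B(n)$. Hence the law of $X_{t-s}$ on $\{t-s<\tau\}$ is absolutely
continuous, and \eqref{int} and \eqref{fk2} yield $\Pi$. A bounded Borel function
is the almost everywhere limit of a bounded sequence $(\f_k)$ of continuous
functions. The functions $\G(t,s)\f_k$ converge pointwise and are locally
equicontinuous by (A3), so their limit is continuous.

Finally, if (E) holds in $[r,T]\times\Rd$, then \eqref{int} holds with $r$ in
place of $s$. We let $n\to\infty$ in \eqref{fk} and compare with \eqref{fk2} for
the initial time $r$. This gives the evolution law.
\end{proof}

\begin{coro}\label{coro-KM}
For $\omega\in\R$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $c_\eta\le\omega$ in $I\times\Rd$ for every $\eta$.
\item For every strip and every $\f$, some solution of \eqref{cp} satisfies
$\|\uu(t,\cdot)\|_\infty\le e^{\omega(t-s)}\|\f\|_\infty$.
\item There is an evolution operator $\G(t,s)$ in $C_b(\Rd;\Rm)$, with
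$\|\G(t,s)\|\le e^{\omega(t-s)}$, such that $\G(\cdot,s)\f$ solves \eqref{cp}.
\end{enumerate}
\end{coro}

\begin{proof}
Theorem \ref{thm-G} shows that (a) implies (c), and (c) implies (b). To deduce (a)
from (b) we argue as Kresin and Maz'ya do. Fix $(s,x_0)$ and $\eta$. Let
$\g(x)=\eta+\sum_j(x-x_0)_j\theta_j(\eta)$, with $\theta_j$ evaluated at
$(s,x_0)$. Then $|\g|\ge1$, and $\f=\g/|\g|$ satisfies $\f(x_0)=\eta$ and
$D_j\f(x_0)=\theta_j(\eta)$. By (A3), the solution in (b) is of class $C^{1,2}$ up
to $t=s$. Formula \eqref{id}, with $w=1$ and $\e=\f$, gives
$\ip{D_t\uu(s,x_0)}\eta=c_\eta(s,x_0)$. Since
$\ip{\uu(t,x_0)}\eta\le e^{\omega(t-s)}$, with equality at $t=s$, (a) follows.
\end{proof}

\section{Damping by skew-symmetric potentials}\label{sec-damp}

In this section and in the next one, $m\ge2$. A skew-symmetric potential rotates
$\uu$ without changing its modulus. If the rotation oscillates fast in $x$, the
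diffusion then almost cancels $\uu$.

\begin{lemm}\label{damp}
Let $K$ be a compact subset of the bounded open set $\cO$ and let $\varepsilon>0$.
There is a smooth skew-symmetric $\Omega$, compactly supported in
$(s,T)\times\cO$, with the following property. If $\uu$ is continuous in
$[s,T]\times\overline\cO$, $|\uu|\le N$, and $D_t\uu=(\A+\Omega)\uu$ in
$(s,T]\times\cO$, then
\[
|\uu|\le\sup_\cO|\uu(s,\cdot)|+\varepsilon N\quad\text{in }[s,T]\times K .
\]
\end{lemm}

\begin{proof}
We may assume $N=1$. Fix open sets
$K\subset\cO_1\Subset\cO_2\Subset\cO_3\Subset\cO_4\Subset\cO$. Let $\kappa$ be the
largest of the constants in Corollary \ref{short} for the pairs $(K,\cO_1)$,
$(\overline\cO_1,\cO_2)$ and $(\overline\cO_3,\cO_4)$. It does not depend on
$\Omega$. Let $\Gamma$ be the fundamental matrix, given by (A5), of an operator
with bounded coefficients which equals $\A$ in $[s,T]\times\cO$. Let $\gamma_0$
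bound $\int|\Gamma(t,x;r,y)|\,dy$. Divide $[s,T]$ by points $t_k=s+k\delta$, where
$\kappa(1+\gamma_0)\delta\le\varepsilon/4$.

We shall define $\Omega$ on each interval $[t_{k-1},t_k]$ in such a way that
\begin{equation}\label{goal}
|\uu(t_k,\cdot)|\le\varepsilon/2\quad\text{in }\cO_1,\qquad k\ge1 .
\end{equation}
The assertion then follows from Corollary \ref{short}, applied on each of these
intervals. Fix $k$ and let $\tau$ be the midpoint of $[t_{k-1},t_k]$.

\emph{Step 1: a loop of rotations.} There is a trigonometric polynomial
$R:\R\to SO(m)$ with $R(0)=I_m$ and mean value zero. If $m$ is even, take
$R(y)=e^{yJ}$, where $J^*=-J$ and $J^2=-I_m$. If $m$ is odd, take
$R(y)=e^{yJ_1}e^{2yJ_2}$, where $J_1$ and $J_2$ are matrices of the same kind in
the first and in the last $m-1$ coordinates, respectively, completed by zeros.
The mean value is then the product of the orthogonal projections onto the last
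and the first coordinate axes, which is zero.

\emph{Step 2: a short pulse.} Take $\chi\in C_c^\infty(\cO)$ equal to $1$ in
$\cO_4$, and a smooth $\vartheta$ equal to $0$ in $(-\infty,1/3]$ and to $1$ in
$[2/3,\infty)$. For $\nu>0$ and $0<\sigma\le\delta/4$, define in
$[t_{k-1},t_k]\times\Rd$
\[
S(t,x)=R\Big(\nu\,\vartheta\Big(\frac{t-\tau}\sigma\Big)\chi(x)x_1\Big),\qquad
\Omega=(D_tS)S^{-1}.
\]
The matrix $\Omega$ is skew-symmetric and is compactly supported in
$(\tau,\tau+\sigma)\times\cO$. As it vanishes in $[t_{k-1},\tau]$, by (A3) the
functions $\uu(\tau,\cdot)$ lie in a bounded subset of $C^2(\overline\cO_4;\Rm)$
which is independent of $\nu$ and $\sigma$.

The function $\vv=\uu-S\uu(\tau,\cdot)$ vanishes at $t=\tau$, satisfies
$|\vv|\le2$, and solves
\[
D_t\vv-(\A+\Omega)\vv=\A\big(S\uu(\tau,\cdot)\big).
\]
In $\cO_4$ the right-hand side is bounded by a constant $M_\nu$, independent of
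$\sigma$ and $\uu$. Corollary \ref{short} gives
\begin{equation}\label{pulse}
|\uu(\tau+\sigma,y)-R(\nu y_1)\uu(\tau,y)|\le(2\kappa+M_\nu)\sigma,\qquad y\in\cO_3 .
\end{equation}

\emph{Step 3: after the pulse.} Take $\chi_1\in C_c^\infty(\cO_3)$ with
$0\le\chi_1\le1$ and $\chi_1=1$ in $\cO_2$. Put
\[
\zz(t,x)=\int_{\Rd}\Gamma(t,x;\tau+\sigma,y)\chi_1(y)\uu(\tau+\sigma,y)\,dy .
\]
In $[\tau+\sigma,t_k]\times\cO_2$, the difference $\uu-\zz$ solves the system for
$\A$, vanishes initially and is bounded by $1+\gamma_0$. By Corollary \ref{short}
and \eqref{pulse}, for $x\in\cO_1$,
\[
|\uu(t_k,x)|\le\frac\varepsilon4+\gamma_0(2\kappa+M_\nu)\sigma
+\Big|\int\Gamma(t_k,x;\tau+\sigma,y)\chi_1(y)R(\nu y_1)\uu(\tau,y)\,dy\Big| .
\]
Since $t_k-\tau-\sigma\ge\delta/4$ and $\Gamma$ is continuous, the functions
$y\mapsto\Gamma_{ij}(t_k,x;\tau+\sigma,y)\chi_1(y)u_l(\tau,y)$ lie in a compact
subset of $L^1(\Rd)$ which is independent of $x$, $\sigma$, $\nu$ and $\uu$. By the
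Riemann--Lebesgue lemma, the last integral tends to $0$ uniformly as
$\nu\to\infty$. Choose $\nu$ so that its modulus is at most $\varepsilon/8$, and
then $\sigma$ so that $\gamma_0(2\kappa+M_\nu)\sigma\le\varepsilon/8$. This proves
\eqref{goal}.
\end{proof}

The estimate of Lemma \ref{damp} does not reach $\partial\cO$. The next lemma
carries it across a thin shell.

\begin{lemm}\label{shell}
Let $\rho\ge1$, $\varepsilon\in(0,1)$ and $\ell_0\in(0,1/2]$. There is
$\gamma\in(0,\ell_0/4)$ with the following property. Let $\A'\sim\A$, and let
$\uu$ be continuous in $[s,T]\times\{||x|-\rho|\le\ell_0\}$, with $|\uu|\le N$ and
$D_t\uu=\A'\uu$ wherever $\uu\ne0$ and $t>s$. Suppose that $|\uu|\le a$ at $t=s$ and
on $[s,T]\times\partial B(\rho')$, where $\rho'$ is one of the numbers
$\rho\pm\gamma$. Then $|\uu|\le a+\varepsilon N$ for $||x|-\rho|\le\gamma$.
\end{lemm}

\begin{proof}
Again let $N=1$. Let $\ell\le\ell_0/2$ and $\gamma=\varepsilon\ell/4$. Denote by
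$r$ the distance from $\partial B(\rho')$, on the side which contains
$\partial B(\rho)$. In the shell $0\le r\le\ell$ put
$\varphi=a+2r/\ell-r^2/\ell^2$. Where $\varphi<1$ we have
$\cH\varphi\le-c_1\ell^{-2}+c_2\ell^{-1}$, with positive constants independent of
$\ell$ and $a$. Fix $\ell$ so that this is negative. As $\varphi\ge1$ for
$r=\ell$, Proposition \ref{comp} gives $|\uu|\le\varphi$. Finally,
$\varphi\le a+\varepsilon$ for $r\le2\gamma$.
\end{proof}

\begin{thm}\label{thm-damp}
Let $m\ge2$, let $\A$ be arbitrary and let $\varepsilon\in(0,1/2)$. There is a
smooth skew-symmetric potential $\Omega$ such that $\A+\Omega$ is well posed in
$\cS$, and its solutions satisfy $|\uu|\le(1-2\varepsilon)^{-1}\|\f\|_\infty$.
\end{thm}

\begin{proof}
For $k\ge1$ let $\gamma_k$ be given by Lemma \ref{shell} with $\rho=k$ and
$\ell_0=1/2$. Apply Lemma \ref{damp} to $\cO_0=B(1)$,
$K_0=\overline{B(1-\gamma_1)}$ and to
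\[
\cO_k=\{k<|x|<k+1\},\qquad K_k=\{k+\gamma_k\le|x|\le k+1-\gamma_{k+1}\},\qquad k\ge1 .
\]
Let $\Omega$ be the sum of the resulting potentials, whose supports are disjoint.

Let $\uu$ be a solution for $\A+\Omega$, or one of its Dirichlet approximations,
and put $N=\sup_\cS|\uu|$. Lemma \ref{damp} gives
$|\uu|\le\|\f\|_\infty+\varepsilon N$ on each $K_k$. (For the $n$-th approximation
this is trivial when $k\ge n$.) Lemma \ref{shell} then gives
$|\uu|\le\|\f\|_\infty+2\varepsilon N$ in the gaps between these sets. Hence
$N\le(1-2\varepsilon)^{-1}\|\f\|_\infty$. Uniqueness follows by taking $\f=0$, and
existence from Lemma \ref{limit}.
\end{proof}

\section{Necessity of (E) and (U)}\label{sec-nec}

The maximizing direction in \eqref{H} is discontinuous in general. We first
replace it by a smooth one.

\begin{lemm}\label{dirn}
Let $w:\cS\to\R$, $q:\cS\to\Rd$ and $\varpi:\Rd\to[0,\infty)$ be continuous, and
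put $F_\eta=\ip{b_\eta}q+c_\eta w$. For each $\varepsilon>0$ there are smooth
orthonormal fields $\e,\e^\perp:\cS\to\Rm$ such that
$\|\varpi(\max_\eta F_\eta-F_\e)\|_{L^p(\cS)}\le\varepsilon$.
\end{lemm}

\begin{proof}
Fix orthonormal vectors $\eta_0,\eta_1$. Cover $\cS$ by a locally finite family of
small boxes with disjoint interiors. In each box, let $\eta$ be a maximizer at the
center, and choose a skew-symmetric $A$ with $e^A\eta_0=\eta$. Put
$\e=e^{\chi A}\eta_0$ and $\e^\perp=e^{\chi A}\eta_1$, where $\chi$ is smooth, is
compactly supported in the interior of the box, and equals $1$ outside a set of
small measure. The function $F$ is uniformly continuous on compact sets of
$(t,x,\eta)$. Hence the norm over $[s,T]$ times each unit cube can be made as
small as we wish, independently of the other cubes.
\end{proof}

\subsection{Existence}

\begin{lemm}\label{scalar}
For each smooth unit vector field $\e$ on $\cS$ there is $\A_\e\sim\A$ with the
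following property. In any open set where $D_t\uu=\A_\e\uu$, the function
$y=\ip\uu\e$ solves $D_ty=\cL_\e y$.
\end{lemm}

\begin{proof}
Use \eqref{gauge} with $A_j=(\theta_j(\e)-D_j\e)\wedge\e$ for $j\ge1$. Then
$\theta_j'(\e)=D_j\e$, that is, $B_j'^*\e=b_{\e,j}\e+2\sum_kQ_{jk}D_k\e$. For this
reason the terms containing $D_j\uu$ cancel in the identity
\[
D_ty-\Tr(QD^2y)-\ip{b_\e}{\nabla y}=\ip\uu\zz,\quad
\zz=C'^*\e+D_t\e-\sum_{j,k}Q_{jk}D^2_{jk}\e-\sum_jb_{\e,j}D_j\e .
\]
By \eqref{ctheta},
$\ip\zz\e=\ip{C'\e}\e+\sum_{j,k}Q_{jk}\ip{D_j\e}{D_k\e}=c_\e$. Moreover,
$\zz=\zz_0-A_0\e$, where $\zz_0$ does not depend on $A_0$. The choice
$A_0=(P_\e\zz_0)\wedge\e$ gives $\zz=c_\e\e$.
\end{proof}

\begin{thm}\label{thm-E}
Let $m\ge2$. Problem \eqref{cp} has a solution for every $\A'\sim\A$ and every
$\f\in C_b(\Rd;\Rm)$ if and only if {\rm(E)} holds. In this case the operators
$\G'(t,s)$ associated with $\A'$ by Theorem \ref{thm-G} satisfy
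\begin{equation}\label{sharp}
\sup_{\A'\sim\A}\ \sup_{\|\f\|_\infty\le1}|(\G'(t,s)\f)(x)|=\psi_*(t,x),
\qquad(t,x)\in\cS .
\end{equation}
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm-suff}(i). In the first three steps we assume that
(E) fails, and we construct a problem without solutions.

\emph{Step 1: large solutions in remote annuli.} Given $R>0$, fix a smooth $g$
with $0\le g\le1$, equal to $0$ near $\overline{B(R)}$ and to $1$ outside
$B(R+1)$. Let $w^{R,n}\ge0$ solve $D_tw=\cH w$ in $(s,T]\times\{R<|x|<n\}$, with
data $\zeta_ng$ on the parabolic boundary. We claim that
$\sup_n\|w^{R,n}\|_\infty=\infty$.

If not, by (A3) a subsequence converges to a bounded solution $\psi_0$ in
$\{|x|>R\}$, of class $C^{1,2}$ up to $t=s$, with $\psi_0(s,\cdot)=g$. By the
strong maximum principle, $\psi_0>0$ for $|x|\ge R+1$. Put
$\psi_1=\chi+(1-\chi)\psi_0$, where $\chi\in C_c^\infty(\Rd)$, $0\le\chi\le1$ and
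$\chi=1$ in $B(R+1)$. Then $\psi_1$ is bounded and positive, $\psi_1(s,\cdot)=1$,
and $(D_t-\cH)\psi_1$ is continuous with compact support in $\cS$. For large
$\lambda$, the function $e^{\lambda(t-s)}\psi_1$ would satisfy (E). The claim is
proved.

Consequently, there are annuli $\cO_k=\{a_k<|x|<a_k'\}$, with $a_1\ge2$ and
$a_{k+1}\ge a_k'+2$, and functions $w_k$ as follows. Each $w_k$ solves
$D_tw_k=\cH w_k$ in $(s,T]\times\cO_k$, has zero lateral data and an initial datum
$g_k\in C_c^\infty(\cO_k)$ with $0\le g_k\le1$, and satisfies
$\|w_k\|_\infty\ge k$.

\emph{Step 2: the system and the datum.} Let $M_k\ge1$ be the constant in (A4) for
$\cO_k$. It is the same for all the operators $\cL_\e$. Extend the functions
$(w_k,\nabla w_k)$ to one continuous pair on $\cS$. Lemma \ref{dirn} gives a
smooth $\e$ such that
\[
\|\cH w_k-\cL_\e w_k\|_{L^p((s,T)\times\cO_k)}\le1/M_k\quad\text{for all }k .
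\]
Put $\f=\sum_kg_k\e(s,\cdot)$.

We now isolate the annuli. Apply Lemma \ref{shell} with $\rho=a_k'$,
$\varepsilon=1/(2M_k)$, and $\ell_0$ so small that $\f=0$ for
$||x|-a_k'|\le\ell_0$. With the resulting $\gamma$, apply Lemma \ref{damp} to
$\A_\e$, with the same $\varepsilon$, the open set $\{a_k'<|x|<a_k'+1\}$ and
$K=\partial B(a_k'+\gamma)$. Proceed symmetrically at $\rho=a_k$, with the open
set $\{a_k-1<|x|<a_k\}$. These open sets are pairwise disjoint and do not meet
any $\cO_j$, so $\f$ vanishes on them. Let $\Omega$ be the sum of all these
potentials and $\A'=\A_\e+\Omega$.

\emph{Step 3: there is no solution.} Suppose that $\uu$ solves \eqref{cp} for
$\A'$ and $\f$, with $|\uu|\le N$. By Lemmas \ref{damp} and \ref{shell},
$|\uu|\le N/M_k$ on $[s,T]\times\partial\cO_k$. In $\cO_k$ we have $\A'=\A_\e$.
Hence $y=w_k-\ip\uu\e$ vanishes at $t=s$ and solves
$(D_t-\cL_\e)y=\cH w_k-\cL_\e w_k$. By (A4), $y\le N+1$. Thus
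$k\le\|w_k\|_\infty\le2N+1$ for every $k$, which is absurd.

\emph{Step 4: proof of \eqref{sharp}.} Assume (E). The inequality ``$\le$'' is
already known. Let $w_n$ be as in the proof of Theorem \ref{thm-suff}(i), and let
$M$ be the constant in (A4) for $B(n)$. Given $\varepsilon>0$, choose $\e$ with
$\|\cH w_n-\cL_\e w_n\|_{L^p((s,T)\times B(n))}\le\varepsilon/M$. Let $\uu_j$ be
the Dirichlet approximations for $\A_\e$ and $\f=\e(s,\cdot)$. Then
$y_j=\ip{\uu_j}\e$ solves $D_ty_j=\cL_\e y_j$ with data $\zeta_j$, so it is
nonnegative. For $j\ge n$ we have $w_n\le y_j$ on the parabolic boundary of
$[s,T]\times B(n)$. By (A4), $w_n\le y_j+\varepsilon\le|\uu_j|+\varepsilon$ in this
cylinder. Letting $j\to\infty$, we see that the supremum in \eqref{sharp} is at
least $w_n-\varepsilon$. Since $w_n\to\psi_*$, the proof is complete.
\end{proof}

\subsection{Uniqueness}
We shall turn the function $w$ in \eqref{abs} into an approximate solution of an
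equivalent system. The following lemma serves to remove the error.

\begin{lemm}\label{source}
Assume {\rm(E)}. There is a continuous $\varpi:\Rd\to(0,\infty)$ with the following
property. If $\A'\sim\A$, $\g\in C^{\alpha/2,\alpha}_{\rm loc}(\cS;\Rm)$ and
$\|\varpi\g\|_{L^p(\cS)}<\infty$, then the problem $D_t\vv=\A'\vv+\g$,
$\vv(s,\cdot)=0$, has a solution with $|\vv|\le\|\varpi\g\|_{L^p(\cS)}\psi$.
\end{lemm}

\begin{proof}
Let $(\vartheta_k)_{k\ge1}$ be a smooth partition of unity in $\Rd$. Take
nonnegative $\chi_k\in C_c^\infty(\Rd)$, with locally finite supports, such that
$\chi_k\vartheta_k=\vartheta_k$. In a ball containing the support of $\chi_k$, let
$z_k\ge0$ solve $D_tz_k=\Tr(QD^2z_k)+\vartheta_k|\g|$ with zero data. By (A1),
$z_k$ and $\nabla z_k$ are bounded by a multiple of
$n_k=\|\vartheta_k\g\|_{L^p(\cS)}$. The function $\psi$ has a positive minimum on
compact sets. So there are constants $\kappa_k>0$, independent of $\g$, such that
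\[
\chi_kz_k\le\kappa_kn_k\psi,\qquad
(D_t-\cH)(\chi_kz_k)\ge\vartheta_k|\g|-\kappa_kn_k\psi .
\]
Put $\varpi=(1+T-s)\sum_k2^k\kappa_k\vartheta_k$ and $\mu=\sum_k\kappa_kn_k$. Then
$(1+T-s)\mu\le\|\varpi\g\|_{L^p(\cS)}$. Since $(D_t-\cH)((t-s)\psi)\ge\psi$, the
function
\[
\varphi=\sum_k\chi_kz_k+\mu(t-s)\psi
\]
satisfies $D_t\varphi-\cH\varphi\ge|\g|$ and
$0\le\varphi\le\|\varpi\g\|_{L^p(\cS)}\psi$. By Proposition \ref{comp}, it bounds
the moduli of the Dirichlet approximations. Lemma \ref{limit} concludes.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm-main}
Let $m\ge2$. Every operator equivalent to $\A$ is well posed in $\cS$ if and only
if {\rm(E)} and {\rm(U)} hold.
\end{thm}

\begin{proof}
In view of Theorems \ref{thm-suff} and \ref{thm-E}, it suffices to assume that (E)
holds and (U) fails, and to find $\A'\sim\A$ with a nonzero solution for $\f=0$.
Let $w$ and $\beta$ be as in \eqref{abs}, and let $\varpi$ be as in Lemma
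\ref{source}. Fix a point $(t_0,x_0)$ and $\varepsilon>0$ with
$w(t_0,x_0)>2\varepsilon\psi(t_0,x_0)$. By Lemma \ref{dirn}, choose $\e$ and
$\e^\perp$ such that $\|\varpi(\cH w-\cL_\e w)\|_{L^p(\cS)}\le\varepsilon$.

\emph{Step 1: the component along $\e$.} In \eqref{gauge} take
\[
A_j=\big(\theta_j(\e)-D_j\e+\delta_{j1}Q_{11}^{-1/2}\beta\,\e^\perp\big)\wedge\e,
\qquad j=1,\dots,d .
\]
Then $D_j\e-\theta_j'(\e)=\delta_{j1}Q_{11}^{-1/2}\beta\,\e^\perp$. By \eqref{id}
and \eqref{abs}, for any choice of $A_0$,
\[
\ip{(D_t-\A')(w\e)}\e=(D_t-\cL_\e)w+\beta^2w=\cH w-\cL_\e w .
\]

\emph{Step 2: the orthogonal component.} Let $\zz$ be the value of
$P_\e(D_t-\A')(w\e)$ for $A_0=0$. It is a linear combination of $w$ and the $D_jw$,
with coefficients in $C^{\alpha/2,\alpha}_{\rm loc}(\cS;\Rm)$. Since $w\ge0$, its
spatial gradient vanishes at its zeros, and so does $\zz$. For a smooth positive
function $h(x)$, take $A_0=(w+h)^{-1}\zz\wedge\e$. Then
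\[
\g:=(D_t-\A')(w\e)=(\cH w-\cL_\e w)\e+\frac h{w+h}\,\zz .
\]
The modulus of the last term is at most $|\zz|$, and it decreases to $0$ at every
point as $h$ decreases to $0$. We apply dominated convergence on each unit cube
and take $h$ small enough on each of them. In this way
$\|\varpi\g\|_{L^p(\cS)}\le2\varepsilon$.

\emph{Step 3: correction.} Lemma \ref{source} gives $\vv$ with
$D_t\vv=\A'\vv+\g$, $\vv(s,\cdot)=0$ and $|\vv|\le2\varepsilon\psi$. The function
$\uu=w\e-\vv$ is bounded, solves $D_t\uu=\A'\uu$ and vanishes at $t=s$. It does not
vanish at $(t_0,x_0)$.
\end{proof}

Corollary \ref{coro-KM}, Proposition \ref{prop-U}(ii) and Theorem \ref{thm-main}
give the exact hypotheses for the type of estimate proved in \cite{AALT}.

\begin{coro}
Let $m\ge2$ and $\omega\in\R$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every $\A'\sim\A$ is well posed in every strip, with
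$\|\G'(t,s)\|\le e^{\omega(t-s)}$.
\item $c_\eta\le\omega$ in $I\times\Rd$ for every $\eta$, and {\rm(L)} holds in
every strip.
\end{enumerate}
\end{coro}

\begin{rmk}
The necessity of (U) has been proved only in the presence of (E), which is all
that Theorem \ref{thm-main} needs. We do not know whether uniqueness for all
$\A'\sim\A$ implies (U) when (E) fails.
\end{rmk}

\section{Examples}\label{sec-ex}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The first two examples show that the
inclusions in Remark \ref{rmk-old} are strict.

\begin{example}
Let $Q=I_d$ and $B_j=-\langle x\rangle^rx_jI_m+\tilde B_j$. Suppose that
$|\tilde B_j|\le k\langle x\rangle^a$ and
$\ip{C\eta}\eta\le k\langle x\rangle^{2a}$, where $0<2a<r$. Then
$c_\eta\le k'\langle x\rangle^{2a}$. Fix $0<\epsilon<r-2a$ and put
\[
\psi=\exp\big(\lambda(t-s)+1-\langle x\rangle^{-\epsilon}\big),\qquad
\varphi=e^{\lambda(t-s)}\langle x\rangle^2 .
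\]
In $\cL_\eta\psi/\psi$ and $\cL_\eta\varphi/\varphi$, the diagonal part of the
drift contributes $-\epsilon\langle x\rangle^{r-\epsilon-2}|x|^2$ and
$-2\langle x\rangle^{r-2}|x|^2$, respectively. The other terms are at most a
multiple of $\langle x\rangle^{2a}$. Hence (E) and (L) hold for large $\lambda$,
and $\A$ is well posed.

For instance, let $d=1$, $m=2$, $C=0$ and $\tilde B_1=\langle x\rangle^aJ$, where
$J$ is the rotation by $\pi/2$. Then $c_\eta=\frac14\langle x\rangle^{2a}$ is
unbounded from above, and neither set of hypotheses of \cite{AALT} is satisfied.
\end{example}

\begin{example}
Let $d=1$, $m=2$ and $\A\uu=(u_1'',\,u_2''+x^3u_2'-x^6u_2)+\Omega\uu$, with any
locally H\"older continuous skew-symmetric $\Omega$. Here $b_\eta=x^3\eta_2^2$ and
\[
c_\eta=-x^6\eta_2^2\big(1-\tfrac14\eta_1^2\big)\le-\tfrac34x^6\eta_2^2 .
\]
Thus $\cH(1+x^2)$ is bounded from above, (E) and (L) hold, and $\A$ is well posed
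with a contractive evolution operator.

In the first set of hypotheses of \cite{AALT}, the function $h$ would be
nonnegative, because $c_{(1,0)}=0$. The choice $\eta=(0,1)$ would then give a
Lyapunov function for $D^2+x^3D$, whose diffusion explodes. The second set would
require $B_1$ to differ from a scalar matrix by a term bounded in $x$.
\end{example}

\begin{example}
Let $\A$ act on each component as $\Delta+|x|^2\ip x\nabla$. Then $c_\eta=0$, so
(E) holds and Theorem \ref{thm-G} applies. The associated diffusion explodes, so
solutions are not unique and (U) fails. If $m\ge2$, Theorem \ref{thm-damp}
provides a well-posed operator $\A+\Omega$ with the same $Q$, $B_j$ and $C+C^*$.
\end{example}

\appendix
\section{Local solvability and a priori estimates}

We list the classical results used above. In (A1), (A2) and (A4), $\cO$ is a ball
or a bounded annulus. Since the principal part is scalar, the statements for
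systems in (A1) and (A3) follow from the scalar $W^{1,2}_p$ and Schauder theories
\cite[Ch.~IV]{LSU} by a contraction argument and interpolation. The same is true
of the semilinear statements in (A2) and (A3).

\begin{enumerate}
\item[(A1)] Let $\g\in C^{\alpha/2,\alpha}([s,T]\times\overline\cO;\Rm)$, and let
$\f$ be continuous in $\overline\cO$ and vanish on $\partial\cO$. The problem
$D_t\uu=\A\uu+\g$, with initial datum $\f$ and zero lateral data, has a unique
solution which is continuous in the closed cylinder and of class $C^{1,2}$ in
$(s,T]\times\cO$. If $\f=0$, then $|\uu|+|\nabla\uu|\le c\|\g\|_{L^p}$.

\item[(A2)] Let $F(t,x,r,q)$ be Lipschitz continuous in $(r,q)$, uniformly in
$(t,x)$, and of class $C^{\alpha/2,\alpha}$ in $(t,x)$, locally uniformly in
$(r,q)$. Let $g\in C^\infty(\overline\cO)$. The equation
$D_tw=\Tr(QD^2w)+F(t,x,w,\nabla w)$ has a unique solution
$w\in C^{1+\alpha/2,2+\alpha}_{\rm loc}([s,T]\times\cO)$ such that $w$ and
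$\nabla w$ are continuous in the closed cylinder and $w=g$ on the parabolic
boundary. The comparison principle holds for this equation.

\item[(A3)] Consider a classical solution of one of the above equations in
$(s,T]\times\cO$, with $\cO$ open and bounded. For $\cO'\Subset\cO$ and $s'>s$,
its $C^{1+\alpha/2,2+\alpha}$ norm on $[s',T]\times\cO'$ is bounded in terms of
its supremum and of the coefficients and source in $[s,T]\times\cO$. If the
initial datum is smooth in $\cO$, one can take $s'=s$, and the bound also involves
a local $C^3$ norm of the datum.

\item[(A4)] (Aleksandrov--Krylov estimate, \cite[Ch.~VII]{Li}.) There is $M$,
depending only on the cylinder, on $p$, and on the bounds for $Q$, $Q^{-1}$,
$b_\eta$ and $c_\eta$ in it, with the following property. Let $\e$ be a continuous
unit vector field, and let $y$ be continuous in $[s,T]\times\overline\cO$ and of
class $C^{1,2}$ in $(s,T]\times\cO$. If $D_ty-\cL_\e y=h$ and $y\le a$ on the
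parabolic boundary, with $a\ge0$, then $y\le M(a+\|h\|_{L^p})$.

\item[(A5)] (\cite[Ch.~9]{Fr}.) A uniformly elliptic operator \eqref{op} with
coefficients in $C_b^{\alpha/2,\alpha}(\cS)$ has a fundamental matrix
$\Gamma(t,x;r,y)$. It is jointly continuous for $t>r$ and satisfies a Gaussian
bound. For bounded continuous $\f$, the function
$\int\Gamma(t,x;r,y)\f(y)\,dy$ is a classical solution with datum $\f$ at time $r$.
\end{enumerate}

\end{document}
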